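\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\fp}{{\mathfrak p}}

\title[Stability of Frobenius direct images]
{Stability of Frobenius direct images: the sharp range of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a smooth projective $n$-fold in characteristic $p$ whose cotangent
bundle is semistable (resp.\ stable) of positive slope. For all sufficiently
large $p$, we show that $F_*$ preserves semistability (resp.\ stability) in
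every rank if $n\le 4p^2-4p+6$, and we give counterexamples in every larger
dimension. For arbitrary $p$, the positive result holds if
$n\le\frac23p(p+2)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, a smooth
projective variety $X$ of dimension $n$ over $k$, and an ample divisor $H$.
We write $F:X\to X$ for the absolute Frobenius morphism. As $k$ is perfect,
the relative Frobenius would give the same results. The slope of a torsion
free sheaf $\sE$ is $\mu(\sE)=c_1(\sE)\cdot H^{n-1}/\rk\sE$. The sheaf is
semistable (resp.\ stable) if its nonzero subsheaves of smaller rank have
slope at most (resp.\ less than) $\mu(\sE)$.

On curves of genus at least two, $F_*$ preserves semistability and stability
(\cite{MP}, \cite{Sun1}). In higher dimension, the natural replacement for the
condition on the genus is that $\Omega^1_X$ be semistable of positive slope.
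Under this hypothesis, Sun \cite{Sun1} proved that $F_*W$ is semistable if
all the bundles $W\otimes\mathrm T^\ell(\Omega^1_X)$ are, where
$\mathrm T^\ell$ is the truncated symmetric power. Li and Yu \cite{LY} deduced
that $F_*W$ is semistable when $W$ and $\Omega^1_X$ are strongly semistable.
For surfaces, Sun settled the case of line bundles (\cite{Sun1}, \cite{Sun2}).
Liu and Zhou then showed that $F_*$ preserves semistability and stability in
rank $r$ on surfaces provided $p\ge r(r-1)^2+1$ (\cite{LZ}, see also
\cite{LZ2}).

We show that the rank plays no role, and that the real constraint is on the
dimension. For large $p$ we determine it exactly.

\begin{thm}\label{main}
There is an absolute constant $p_0$ with the following property. Suppose
that $\Omega^1_X$ is semistable (resp.\ stable) of positive slope, and that
\begin{itemize}
\item[(a)] $p$ is arbitrary and $n\le\frac23p(p+2)$, or
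\item[(b)] $p\ge p_0$ and $n\le 4p^2-4p+6$.
\end{itemize}
Then $F_*W$ is semistable (resp.\ stable) for every semistable (resp.\ stable)
torsion free sheaf $W$. In case {\rm(a)}, and in case {\rm(b)} with
$n\le3p^2+2$, semistability of $\Omega^1_X$ suffices for both conclusions.
\end{thm}

Case (a) covers all dimensions $n\le5$ in every characteristic, and so
contains the theorem of \cite{LZ}. The bound in (b) is optimal.

\begin{thm}\label{sharp}
{\rm(i)} For every $p\ge5$ and every $n\ge4p^2-4p+7$, there is a polarized
smooth projective $n$-fold with $\Omega^1_X$ stable of positive slope on
which $F_*$ preserves neither semistability nor stability of vector bundles.

{\rm(ii)} For every $p$, there is a polarized smooth projective variety with
$\Omega^1_X$ stable of positive slope such that $F_*\sO_X$ is not semistable.
\end{thm}

The argument runs as follows. As in \cite{Sun1} and \cite{LZ}, the canonical
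filtration of $F^*F_*W$ turns a subsheaf of $F_*W$ into a graded module over
a truncated polynomial ring. An estimate for the degree of such modules
reduces Theorem \ref{main} to the nonnegativity (resp.\ positivity) of the
slopes of all Frobenius pull-backs of $\Omega^1_X$. A nonpositive slope
produces a new module, of rank at most $n$, whose dual has slope at least
$p\,\mu(\Omega^1_X)$.

Most of the work goes into showing that a minimal module of this kind is
cyclic and is built from three or four planes. The slope of its dual is then
bounded by an average of base $p$ digit sums. The average digit sum of
$0,1,\dots,s-1$ first exceeds $p$ at $s=4p^2-4p+4$, and three more dimensions
are needed to carry the three digits. For Theorem \ref{sharp} we realize
this extremal configuration by weighted blow-ups at many points.

\section{Preliminaries}

In Sections 2 and 3, $\Omega=\Omega^1_X$ is semistable of positive slope,
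and degrees are rescaled so that $\mu(\Omega)=1$. Sheaves are torsion free,
subsets of codimension two are ignored, and quotient sheaves are taken
modulo torsion. A sheaf and its generic fibre are often denoted by the same
letter.

A \emph{cover} is a generically \'etale morphism $Y\to X$ from a smooth
projective variety. Degrees on $Y$ are computed with the pull-back of $H$
and divided by the degree of the cover. By Galois descent, pull-back to a
cover preserves semistability. Every finite separable extension of $K=k(X)$
lies in the function field of a cover \cite{dJ}.

A sheaf is \emph{strongly semistable} if all its Frobenius pull-backs are
semistable. We use two facts from \cite[Theorems 2.7 and 6.1]{La}, the second
of which goes back to \cite{RR}. They are proved there for nef polarizations,
so they hold on covers. First, for $e\gg0$ the Harder--Narasimhan quotients
of $F^{e*}V$ are strongly semistable. Second, tensor products of strongly
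semistable sheaves are strongly semistable.

\begin{defn}
The strong slopes of $V$ are the Harder--Narasimhan slopes of $F^{e*}V$,
$e\gg0$, divided by $p^e$ and repeated according to rank. The largest and the
smallest are denoted by $L_{\max}(V)$ and $L_{\min}(V)$.
\end{defn}

A \emph{staircase} is a nonempty subset $A\subset\{0,\dots,p-1\}^d$ which is
closed under decreasing coordinates. Write $|a|=\sum a_i$. Let $D_s$ be the
staircase of base $p$ digit vectors of $0,\dots,s-1$, and put
$\varepsilon(s)=\sum_{a\in D_s}(|a|-p)$.

\begin{lem}\label{digits}
Every staircase satisfies $\sum_{a\in A}(|a|-p)\le\varepsilon(\#A)$. Moreover:
\begin{itemize}
\item[(i)] $\varepsilon(s)\le-s-s(p^2-s)/2p$ for all $s$.
\item[(ii)] Let $p\ge5$. Then $\varepsilon(s)<0$ for $0<s<3p^2$,
$\varepsilon(s)\le0$ for $s\le4p^2-4p+3$, and $\varepsilon(s)\le s$ for
$s\le4p^2$. Also $\varepsilon(4p^2-4p+c)=c(c-3)/2$ for $0\le c\le p$.
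\end{itemize}
\end{lem}

\begin{proof}
The sum $\sum_A|a|$ counts the pairs of points of $A$ which differ in exactly
one coordinate. By Lindsey's theorem \cite{Li}, among subsets of the cube of
given size this number is largest for the lexicographic initial segment.
This is the first assertion.

For (i), write $s=bp+c$ with $0\le c<p$. The digit sum of $i$ is at most
$(i\bmod p)+\lfloor i/p\rfloor$. Summing gives the stated bound minus
$c(p-1)(p-c)/2p$. For (ii), if $s=ap^2+bp+c$ in base $p$, then
$$2\varepsilon(s)=a(a-3)p^2+b(b+2a-2-p)p+c(c-1+2a+2b-2p).$$
This is strictly convex in $c\in[0,p]$, and in $b\in[0,p]$ when $c=0$. At
$s=0$, $p^2$, $2p^2$, $3p^2$, $4p^2-4p$, $4p^2$ the values of $\varepsilon$
are $0$, $-p^2$, $-p^2$, $0$, $0$, $2p^2$. The claims follow.
\end{proof}

\begin{defn}
Let $V$ be a sheaf on $X$ or on a cover, and $S=\Sym V^\vee$. A $V$-module is
a coherent graded $S$-module $M=\bigoplus_{\ell\ge0}M_\ell$ which is generated
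by $M_0$ and killed by the $p$-th powers of local sections of $V^\vee$. We
write $s=\rk M$ and $r_\ell=\rk M_\ell$. For any sheaf $B$ we put
$$c(B)=-\deg B,\qquad \gamma(B)=\mu_{\max}(B^\vee).$$
\end{defn}

Note that $c(B)\le c(B')+c(B/B')$ for $B'\subset B$. Choose generic bases
$u_j$ of $M_0$ and $x_i$ of $V^\vee$. The standard monomials for a monomial
order give staircases $A_j$ such that, for each $h$, the elements $x^au_j$
($j\le h$, $a\in A_j$) form a basis of $Su_1+\dots+Su_h$.

Let $\mathrm T^\bullet(V)$ be the quotient of $\Sym V$ by the $p$-th powers of
sections of $V$.

\begin{thm}[{\cite[Theorem 3.7, Lemma 4.2]{Sun1}}]
The sheaf $F^*F_*W$ has a canonical filtration with quotients
$W\otimes\mathrm T^\ell(\Omega)$, $0\le\ell\le n(p-1)$. On these quotients the
canonical connection induces, up to sign, the partial derivatives on
$\mathrm T^\bullet(\Omega)$. Moreover
$p\,\mu(F_*W)=\mu(W)+\frac{p-1}2\deg\Omega$.
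\end{thm}

For $0\ne\sE\subset F_*W$, take the graded sheaf of the induced filtration of
$F^*\sE$, saturate it, and dualize. The result is an $\Omega$-module
$M=M(\sE)$ with
\begin{equation}\label{ME}
s=\rk\sE,\qquad c(M)\ge p\deg\sE,\qquad M_0^\vee\subset W.
\end{equation}
The next lemma bounds degrees by means of invariants, in the manner of
\cite{RR}. Its point is that no Frobenius pull-back of $M_0$ enters the bound.

\begin{lem}\label{git}
Let $M$ be a $V$-module, and let $\lambda=(\lambda_1,\dots,\lambda_d)$ be the
strong slopes of $V$. There are staircases $A_1,\dots,A_{r_0}$ in
$\{0,\dots,p-1\}^d$ with $r_\ell=\sum_j\#\{a\in A_j:|a|=\ell\}$ and
$$c(M)\le\gamma(M_0)\,s+\sum_j\sum_{a\in A_j}\langle\lambda,a\rangle.$$
\end{lem}

\begin{proof}
In this proof $K$ is the function field of the variety carrying $M$. Give
finite dimensional graded $S_K$-modules the slope $\dim M_0/\dim M$. The
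resulting Harder--Narasimhan filtration commutes with field extensions. Indeed,
the proof of \cite[Theorem 1.3.7]{HL} uses only its uniqueness and the absence
of homomorphisms from a step to the corresponding quotient.

For our $M$ the steps are $SU_i$, with $0=U_0\subset U_1\subset\cdots$
saturated in $M_0$. The ratios
$\sigma_i=\rk(SU_i/SU_{i-1})/\rk(U_i/U_{i-1})$ increase. With $\sigma_0=0$,
$$\sum_i\sigma_ic(U_i/U_{i-1})=\sum_i(\sigma_i-\sigma_{i-1})c(M_0/U_{i-1})
\le\gamma(M_0)s.$$
Put $g=r_0$. It is therefore enough to prove the lemma with $c(M_0)/g$ in
place of $\gamma(M_0)$, under the assumption
\begin{equation}\label{bal}
\dim SU\ge(s/g)\dim U\quad\text{for all subspaces }U\subset M_{0,\bar K}.
\end{equation}

Let $Z$ be the projective scheme of graded quotient modules of
$k^g\otimes k[x_1,\dots,x_d]/(x_i^p)$ with Hilbert function $(r_\ell)$. Let
$\sL$ be the determinant of the universal quotient. Choose a basis of
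$M_{0,K}$, and a basis $x_i$ of $V^\vee_{\bar K}$ adapted to the
Harder--Narasimhan filtration of $F^{e*}V^\vee$, $e\gg0$. Then $M$ gives a
point $z\in Z(\bar K)$. By \eqref{bal} and the Hilbert--Mumford criterion, $z$
is $\mathrm{SL}_g$-semistable.

Take $N$ sufficiently divisible, so that $P=H^0(Z,\sL^N)^{\mathrm{SL}_g}$ has
no semistable base point. Grade $P$ by giving $x_i$ weight $\lambda_i$. Let
$\beta$ be the least weight of an element not vanishing at $z$. Evaluation
gives a map
$$(\det M_0)^{Ns/g}\otimes P(V^\vee)\longrightarrow(\det M)^N,$$
where $P(V^\vee)$ is the sheaf associated with the $\mathrm{GL}_d$-module $P$.
The weights filter $F^{e*}P(V^\vee)$. The piece of weight $\beta$ is
semistable of slope $-p^e\beta$, because its Levi composition factors are
subquotients of tensor products of strongly semistable sheaves. The pulled
back map induces a nonzero map on this piece. Hence
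$c(M)\le(s/g)c(M_0)+\beta/N$.

To bound $\beta$, let $z_t$ be the point obtained by replacing the operators
$x_i$ with $t^{\lambda_i}x_i$, over a finite extension of $\bar K((t))$. By
semistable reduction \cite[Lemma 5.3]{Mu}, after a further finite extension,
with valuation ring $\mathcal R$, an $\mathrm{SL}_g$-translate of $z_t$ has a
semistable specialization. Let $\Lambda$ be the corresponding lattice in
$M\otimes\operatorname{Frac}\mathcal R$. The values of $P$ at $z_t$ generate
$(\det\Lambda)^N$. So $\beta/N$ is the valuation of $\det\Lambda$ relative to
$\det M\otimes\mathcal R$.

By the elementary divisor theorem, there is a basis $u_j$ of
$M_0\otimes\mathcal R$ such that $\Lambda_0$ has a basis $\pi_ju_j$, where the
valuations $w_j$ of the scalars $\pi_j$ satisfy $w_1\le\dots\le w_g$ and
$\sum w_j=0$. Let $A_j$ be the standard staircases of $M_{\bar K}$ for the
reductions of the $u_j$. The elements $x^au_j$, $a\in A_j$, form a basis of
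$M\otimes\mathcal R$, and $\pi_jt^{\langle\lambda,a\rangle}x^au_j\in\Lambda$.
Thus
$$\beta/N\le\sum_jw_j\#A_j+\sum_j\sum_{a\in A_j}\langle\lambda,a\rangle.$$
By \eqref{bal}, $\sum_{j\le h}\#A_j\ge hs/g$ for all $h$. Summation by parts
gives $\sum w_j\#A_j\le0$.
\end{proof}

\begin{lem}\label{crit}
{\rm(i)} $\mu_{\max}(W\otimes V)\le\mu_{\max}(W)+L_{\max}(V)$.

{\rm(ii)} If $L_{\min}(\Omega)\ge0$, then $F_*$ preserves semistability. If
$L_{\min}(\Omega)>0$, it also preserves stability.
\end{lem}

\begin{proof}
For (i) we may take $W$ semistable. For a saturated $\sG\subset W\otimes V$,
apply Lemma \ref{git} to the $V$-module $W^\vee\oplus\sG^\vee$.

For (ii), let $W$ be semistable and $0\ne\sE\subset F_*W$. On a staircase,
each coordinate has mean at most $(p-1)/2$. Equality holds for all coordinates
only for the whole cube. So \eqref{ME} and Lemma \ref{git} give
$$p\,\mu(\sE)\le\gamma(M_0)+\tfrac{p-1}2\deg\Omega\le p\,\mu(F_*W).$$
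If $W$ is stable and $L_{\min}(\Omega)>0$, equality forces $r_0=\rk W$ and all
$A_j$ to be the whole cube. Then $\rk\sE=\rk F_*W$.
\end{proof}

Let $\delta(r)$ be the supremum of $\mu(E)-L_{\min}(E)$ over all semistable
sheaves $E$ on $X$ of rank at most $r$. By duality and the Harder--Narasimhan
filtration, $L_{\max}(E)\le\mu_{\max}(E)+\delta(\rk E)$ for every $E$ on $X$.
Lemma \ref{crit}(i) gives two estimates. If $B$ is a quotient of
$V^\vee\otimes G$, then
\begin{equation}\label{step1}
\gamma(B)\le\gamma(G)+L_{\max}(V).
\end{equation}
If $M$ is an $\Omega$-module on $X$, then
\begin{equation}\label{step2}
\gamma(M_{\ell+1})\le\gamma(M_\ell)+1+\delta(r_\ell).
\end{equation}

\begin{lem}\label{red}
Let $E$ be semistable on $X$, and put $b=pL_{\min}(E)$. There is a nonzero
$\Omega$-module $M$ such that
\begin{itemize}
\item[(i)] $c(M)\ge p\,\mu(E)s$;
\item[(ii)] $\gamma(B)\le b+\delta(\rk B)$ for every quotient $B\neq0$ of $M_0$;
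\item[(iii)] $s\le\rk E-\rk E'$ whenever $E'\subset E$ is zero or satisfies
$L_{\min}(E')>L_{\min}(E)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Q$ be the last Harder--Narasimhan quotient of $F^{e*}E$, $e\gg0$. Put
$W=F^{e-1}_*Q$, let $\sE$ be the image of the adjoint map $E\to F_*W$, and take
$M=M(\sE)$. Then (i) follows from \eqref{ME}. For any nonzero $W'\subset W$,
the map $F^{(e-1)*}W'\to Q$ is nonzero, so $L_{\min}(W')\le b$. Applying this
to the maximal destabilizing subsheaf of $B^\vee$ gives (ii). In (iii), the
map $F^{e*}E'\to Q$ vanishes, so $E'$ maps to zero in $\sE$.
\end{proof}

\begin{lem}\label{delta}
We have $\delta(r)\le(r-1)/2p$. Every semistable sheaf $E$ of rank $r$ on $X$
also satisfies
$$\mu(E)-L_{\min}(E)<\frac12-\frac1p+\frac{3r}{4p^2}.$$
\end{lem}

\begin{proof}
The first bound comes from the second fundamental form, as in
\cite[Corollary 6.2]{La} and \cite[Section 3]{Sun2}. Let
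$\lambda_1\ge\dots\ge\lambda_r$ be the strong slopes of $E$, and suppose
$\lambda_i>\lambda_{i+1}$. The corresponding Harder--Narasimhan step descends
to $E_i\subset F^{f*}E$ with $f$ minimal, and $f\ge1$ as $E$ is semistable. By
Cartier descent, the canonical connection gives a nonzero map
$\Omega^\vee\to E_i^\vee\otimes(F^{f*}E/E_i)$. Hence
$p^f(\lambda_i-\lambda_{i+1})\le1$, and
$$\mu(E)-\lambda_r=\frac1r\sum_{i<r}i(\lambda_i-\lambda_{i+1})\le\frac{r-1}{2p}.$$

Now take $M$ from Lemma \ref{red}. By \eqref{step2},
$$\gamma(M_\ell)\le b+\frac{r_0-1}{2p}+\ell+\sum_{i<\ell}\frac{r_i}{2p}.$$
Each standard staircase of $M$ has at most $s-r_0+1$ elements. So Lemma
\ref{digits}(i) gives
$\sum\ell r_\ell\le s\bigl(\frac p2-1+\frac{s-r_0+1}{2p}\bigr)$. Since
$\sum_{i<\ell}r_ir_\ell<s^2/2$, we obtain
$p\,\mu(E)\le c(M)/s<b+\frac p2-1+\frac{3s}{4p}$.
\end{proof}

The last preliminary fact is known (cf.\ \cite{Sun1}, \cite{LZ}). We include
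a proof that is valid on covers.

\begin{lem}\label{two}
If $V$ is semistable of rank two, each $\mathrm T^\ell(V)$ is semistable.
\end{lem}

\begin{proof}
Up to a twist, $\mathrm T^\ell(V)$ is $\Sym^hV$ with $h<p$
\cite[Proposition 3.5]{Sun1}. The claim is clear if $V$ is strongly
semistable. Otherwise take $f$ minimal with $F^{f*}V$ unstable. Let $L$ be
its destabilizing line subsheaf and $L'$ the quotient. The second fundamental
form of $L$ is nonzero. For $\sG\subset\Sym^hV$, the sheaf $F^{f*}\sG$ is
horizontal. So if its associated graded sheaf meets $L^i\otimes L'^{\,h-i}$
with $i>0$, it also meets $L^{i-1}\otimes L'^{\,h-i+1}$. It thus occupies the
pieces of lowest degree, and $\mu(\sG)\le h\mu(V)$.
\end{proof}

\section{Proof of the main theorem}

In case (a), Lemma \ref{delta} gives $L_{\min}(\Omega)>0$, and Lemma
\ref{crit} applies. From now on $p$ is large and $2\le n\le4p^2-4p+6$. All
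constants implied by $O(\cdot)$ are absolute.

Let $M$ be an $\Omega$-module on $X$ with $s\le4p^2$. A point $a$ of one of
its staircases satisfies $p^{|a|/(p-1)}\le\prod(a_i+1)\le s$, so $M_\ell=0$
for $\ell>3p$. Lemmas \ref{digits} and \ref{delta} and \eqref{step2} give
\begin{equation}\label{rough}
\sum\ell r_\ell\le(p+1)s,\qquad\gamma(M_\ell)\le\gamma(M_0)+\tfrac32\ell+3.
\end{equation}
Our task is to remove the factor $\frac32$, and then all error terms. We begin
with the generic fibre. For $V\subset\Omega$, let $V^\perp\subset\Omega^\vee$
be its annihilator.

\begin{lem}\label{str}
There are an integer $j\in[p/400,p/100]$ and independent linear forms
$v,w\in S_K$ with the following properties. Let $N$ be the quotient of
$M_0\otimes S_K$ by the relations of $M$ of degree at most $j+1$. Put
$R=K[v,w]$, let $N'$ be the $R$-torsion of $N$, and let $N''=N/N'$.
\begin{itemize}
\item[(i)] $N$ is finite over $R$, of rank $m=O(1)$. For $\ell\ge j$ we have
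$\dim(N/vN)_\ell=m$ and $N'_\ell=vN'_{\ell-1}$.
\item[(ii)] The reduced support $Z\subset\operatorname{Proj}S_K$ of $N''$ is
empty or a geometrically reduced curve of degree at most $m$. Let
$V\subset\Omega$ be the saturated subsheaf given by its linear span. Then
$\rk V\le2m$ and $(V^\perp)^mN''=0$, and $N''$ is generated over $R$ in
degrees $O(1)$.
\end{itemize}
\end{lem}

\begin{proof}
Green's theorem \cite[Theorem 4.2.12]{BH} says the following. If $C$ is a
graded quotient of $S_K$ and $\dim C_i=\sum_{t=1}^i\binom{k_t}t$ with
$k_i>\dots>k_1\ge0$, then $\dim(C/vC)_i\le\sum_{k_t>t}\binom{k_t-1}t$ for a
general linear form $v$. When $\dim C_i<\binom{i+2}2$, all $k_t\le t+1$, and
we get $\dim(C/vC)_i\le2\dim C_i/i$. Filtering by cyclic modules extends this
consequence to all modules generated in degree zero.

Choose $i\in[p/400,p/200]$ with $r_i=O(p)$, and take $v,w$ general. In
particular, $v$ avoids the nonmaximal associated primes of $N$ for each of
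the finitely many possible $j$. Put $\bar M=M/vM$. Then $\dim\bar M_i=O(1)$,
and a second application gives $(\bar M/w\bar M)_i=0$. So $\dim\bar M_\ell$ is
nonincreasing for $\ell\ge i$. Hence for some $j>i$ with $j=i+O(1)$, both maps
$w:\bar M_{j-1}\to\bar M_j\to\bar M_{j+1}$ are bijective. Also
$(N/(v,w)N)_i=0$, so $N$ is finite over $R$.

We now use the usual argument for Gotzmann persistence. For linear forms $z$,
the operators $w^{-1}z=zw^{-1}$ on $\bar M_j$ commute, since the product of
two of them is $w^{-1}zz'w^{-1}$. They extend $\bar M_{\le j+1}$ to a graded
$S_K$-module on which $w$ is bijective from degree $j$ on. This module is a
quotient of $N/vN$. It equals $N/vN$, because the latter is generated over
$K[w]$ in degrees less than $j$. So $w$ is bijective on $N/vN$ from degree $j$
on. As $v$ is injective on $N''$, the finite length module $N'/vN'$ embeds in
$N/vN$. It therefore vanishes in degrees $\ge j$, and (i) follows.

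For the minimal primes $\fp$ of $N''$, the degrees of $S_K/\fp$ over $R$ have
sum at most $m<p$. These extensions are thus separable, which gives the claims
on $Z$ and $\rk V$. The elements of $V^\perp$ act as commuting nilpotent
operators on a torsion free module of rank $m$, so $(V^\perp)^mN''=0$.
Finally, every linear form satisfies on $N''$ a monic equation of degree $m$
over $R$. Hence $N''$ is generated in degrees at most $m+2m^2$.
\end{proof}

Let $M'\subset M$ be the saturated submodule given by the image of $N'$, and
put $M''=M/M'$. Denote the ranks by $s',r'_\ell$ and $s'',r''_\ell$. Note that
$M''_\ell=N''_\ell$ generically for $\ell\le j$.

\begin{lem}\label{coarse}
With $\gamma=\gamma(M_0)$, we have
$$c(M)\le\gamma s+\sum\ell r''_\ell+\tfrac45ps'+O(s).$$
In particular, $c(M)\le(\gamma+p+O(1))s$.
\end{lem}

\begin{proof}
We may assume $c(M)\ge\gamma s$. Put $\eta=\rk V-\deg V\ge0$. Then
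$L_{\max}(\Omega/V)\le1+\eta+\delta(n)\le\eta+5$. We first show that
$\eta=O(1)$, for which we may assume $V\ne0$. By \eqref{step1} and
\eqref{rough},
$$c(V^\perp M)\le(\gamma+\eta+O(p))\rk(V^\perp M).$$

Put $Q=M/V^\perp M$. Choose bases of $M_0$ and $V^\vee$ over $\bar K$ adapted
to the Harder--Narasimhan filtrations of a high Frobenius pull-back. Let $x$
be a basis vector of $V^\vee$ belonging to the smallest strong slope of $V$.
This slope is at most $1-\eta/2m$. Choose a monomial basis of $Q$ compatible
with the $x$-adic filtration. Its total exponent of $x$ is
$\sum_{i\ge1}\dim x^iQ$. The wedge of these monomials lies in a step of the
induced filtration of the pull-back of $\bigwedge^{\rk Q}(M_0\otimes\Sym
V^\vee)$, and this step maps nontrivially to the pull-back of $\det Q$.
Comparing slopes gives
$$c(Q)\le(\gamma+O(p))\rk Q-\frac\eta{2m}\sum_{i\ge1}\dim x^iQ.$$

Since $Z$ spans $V$, the form $x$ lies outside the ideal $\fp$ of some
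component of $Z_{\bar K}$. Over $\bar K$, the module $N/\fp N$ contains a copy
of $S/\fp$ generated in degree zero. In degrees $\le j$, $N/\fp N$ is a
quotient of $Q$. So $\dim x^iQ\ge(j-i)^2/2$ for $i\le j$. Adding the two
estimates gives $0\le O(p^3)+4p^2\eta-\kappa p^3\eta$ with an absolute
$\kappa>0$. Thus $\eta=O(1)$.

Now filter $M$ by the $(V^\perp)^iM$, $i\le m$. By \eqref{step1}, their
generating sheaves $G$ satisfy $\gamma(G)\le\gamma+O(1)$. The successive
quotients are shifted $V$-modules, and $L_{\max}(V)\le1+O(1/p)$ by Lemma
\ref{delta}. Apply \eqref{step1} to these quotients and \eqref{rough} to
$(V^\perp)^mM\subset M'$. This yields
$$c(M)\le\gamma s+\sum\ell r''_\ell+\tfrac32\sum\ell r'_\ell+O(s).$$
By Lemma \ref{str}(i), $M'$ is a sum of graded Jordan blocks for $v$, of
length at most $p$ and starting in degrees less than $j$. So
$\sum\ell r'_\ell\le0.51\,ps'$. This proves the first inequality, and the
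second follows from \eqref{rough} for $M''$.
\end{proof}

Define the \emph{excess} $\ex(M)=c(M)-ps$. For the next two lemmas assume
\begin{equation}\label{hyp}
M\ne0,\qquad\gamma(M_0)\le4,\qquad\ex(M)\ge0.
\end{equation}
Lemma \ref{coarse} and $\sum\ell r''_\ell\le(p+1)s''$ give $s'=O(s/p)$. They
also give $\sum(\ell-p)h_\ell\ge-O(s)$, both for $h_\ell=r''_\ell$ and for
$h_\ell=r_\ell$.

Suppose that one of these functions $h_\ell$ is the sum of the Hilbert
functions of staircases $A\subset\{0,\dots,p-1\}^2$, shifted by integers
$i_A=O(1)$. Call $A$ \emph{large} if $\#A>p^2/2$, and put
$\nu_A=\min(\#A,p^2-\#A)$. Lemma \ref{digits}(i) gives
$$\sum(\ell-p)h_\ell\le\sum_A\Bigl((i_A-1)\#A-\frac{\nu_A(p^2-\nu_A)}{2p}\Bigr).$$
It follows first that $\sum\nu_A=O(s/p)=O(p)$, and then that
\begin{equation}\label{planar}
\sum(\ell-p)h_\ell\le p^2\sum_{A\text{ large}}(i_A-1)-\frac p2\sum_A\nu_A+O(p).
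\end{equation}

\begin{lem}\label{lines}
Under \eqref{hyp} we have $1\le m\le4$, $s=mp^2+O(p)$, and
$\dim N''_\ell=m\ell+O(1)$ for all $\ell\ge0$. Over a finite separable
extension of $K$, the curve $Z$ is a union of lines.
\end{lem}

\begin{proof}
Apply the preceding discussion to the standard monomials of $M''$ as an
$R$-module. Let $m'$ be the number of large staircases. Then $1\le m'\le4$,
$s=m'p^2+O(p)$, and $\sum_{\ell<p}|r_\ell-m'\ell|=O(p)$. The last estimate
also holds for $r''_\ell$. Since $r_\ell-r_{\ell-1}\le m$ for $\ell\ge j$, we
get $m'\le m$.

The increments of $\dim N''_\ell$ are the numbers $\dim(N''/vN'')_\ell$. From
a bounded degree on they are nonincreasing, with limit $m$. So the integer
$\dim N''_\ell-m'\ell$ is nondecreasing and concave from that degree on. It is
$O(1)$ for some $\ell\in[j/2,j]$. Hence it is $O(1)$ for all $\ell$, and
$m=m'$.

In particular $N''$ has $O(1)$ homogeneous generators over $R$, of bounded
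degree. Choose $m$ of them spanning a free module $P$. Counting dimensions
shows that each other generator is multiplied into $P$ by a nonzero form of
bounded degree. So $fN''\subset P$ for a nonzero form $f\in R$ of bounded
degree. It follows that $\dim N''/(v^p,w^p)N''\le mp^2+O(p)$. The kernel of
the surjection from this module to $M''$ therefore has dimension $O(p)$. For a
linear form $z$ and a basis vector $u$ of $P$, this kernel contains $z^pu$.
Hence there is a nonzero form $h\in R$ of degree $O(\sqrt p)$ with
\begin{equation}\label{syz}
hz^pu\in(v^p,w^p)N''.
\end{equation}

Work over $\bar K$, and let $C$ be a component of $Z$, with ideal $\fp$. Let
$B$ be the matrix of $fz$ on $P$. Then $\det(fz-B)\in\fp$. Suitable minors
give a nonzero row vector over $S/\fp$, of bounded degree, in the left kernel
of $fz-B$. Composing it with $f:N''\to P$ gives a nonzero homogeneous
$R[z]$-linear map $\psi:N''\to S/\fp$ of bounded degree. Choose $u$ with
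$\psi(u)\ne0$ and apply $\psi$ to \eqref{syz}. We obtain
$$az^p=a'v^p+a''w^p\quad\text{on }C,$$
where $a\ne0$, $a'$, $a''$ are forms of degree $O(\sqrt p)$.

For a smooth point $x\in C$, the form $z(x)^pa-v(x)^pa'-w(x)^pa''$ vanishes at
$x$ to order at least $p$. As $\deg C\le4$, it vanishes on all of $C$.
Evaluate it at a fixed point where $a\ne0$, let $x$ vary, and take $p$-th
roots. This shows that $z$ is a linear combination of $v$ and $w$ on $C$. So
$C$ is a line. It is defined over a separable extension because $Z$ is
geometrically reduced.
\end{proof}

\begin{lem}\label{low}
Assume \eqref{hyp}, and that every nonzero quotient module of smaller rank has
negative excess. Then $M'_\ell=0$ and $r_\ell=O(1)$ for $\ell\le4$.
\end{lem}

\begin{proof}
Fix $\ell\le4$, and put $U=M'_\ell$ and $B=M''_\ell$. By Lemma \ref{lines},
$\rk B=O(1)$. Suppose $U\ne0$. Let $B_1\subset B$ be the maximal destabilizing
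subsheaf, and put $\beta=\max(\mu(B_1),0)$. Since $\gamma(M_\ell)\le O(1)$, we
have $\gamma(U)\le O(1+\beta)$.

Cut $M$ into four pieces: $SU$, the submodule $SB_1$ of $M_{\ge\ell}/SU$, the
remaining quotient of $M_{\ge\ell}$, and $M/M_{\ge\ell}$. The first has rank
at most $s'=O(p)$. The second has rank at least $(j-4)^2/2$, because $N''$ is
torsion free over $R$. Apply the last inequality of Lemma \ref{coarse} to each
piece. This gives
$$0\le\ex(M)\le O(p^2)+O(p)\beta-\tfrac12(j-4)^2\beta.$$
So $\beta=O(1)$ and $\gamma(U)\le O(1)$. As $SU$ has rank $O(p)$, Lemma
\ref{digits}(i) and \eqref{rough} now give
$c(SU)\le(\frac34p+O(1))\rk SU$. Thus $\ex(SU)<0$ and $\ex(M/SU)>0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
Suppose $b=pL_{\min}(\Omega)\le0$. By Lemma \ref{crit} it suffices to show
that $b=0$, that $n\ge3p^2+3$, and that $\Omega$ is not stable.

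Apply Lemma \ref{red} to $E=\Omega$. Replace the module by a nonzero quotient
$M$ of least rank with $\ex(M)\ge0$. Properties (ii) and (iii) of that lemma
persist. So \eqref{hyp} holds, and Lemmas \ref{lines} and \ref{low} apply. Let
$\Omega'\subset\Omega$ be the dual of the image of
$\Omega^\vee\to M_0^\vee\otimes M_1$. Then $M$ is an $\Omega'$-module and
$V\subset\Omega'$. Moreover $\rk\Omega'=O(1)$, so
$L_{\max}(\Omega')\le1+O(1/p)$.

\smallskip\noindent\emph{Step 1: a filtration by planes.}
Pass to a cover over which the lines of $Z$ are defined. Put $N^0=N''$. As
long as $N^i\ne0$, choose a line in its support, let $V_i\subset\Omega'$ be
the corresponding saturated subsheaf of rank two, and put
$N^{i+1}=V_i^\perp N^i$. By Nakayama's lemma, $N^i/N^{i+1}$ has positive rank
over $R$. So the process stops with $N^t=0$ for some $t\le m$.

Put $M^i=V_{i-1}^\perp\cdots V_0^\perp M$. This module is generated by a
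subsheaf $G_i\subset M_i$. By Lemma \ref{low}, $M^t=0$. The quotient
$Q^i=M^i/M^{i+1}$ is a $V_i$-module shifted by $i$. It maps onto
$N^i/N^{i+1}$ in degrees $\le j$, so
\begin{equation}\label{lower}
\rk Q^i_\ell\ge\ell-i+1\qquad(i<t,\ i\le\ell\le j).
\end{equation}
Apply Lemma \ref{git} to each $Q^i$. We get planar staircases $A$, with shifts
$i_A=i$, which together describe $(r_\ell)$. As $\sum\nu_A=O(p)$, exactly $m$
of them are large. By \eqref{lower}, each $Q^i$ has at least one large
staircase.

Put $\eta_i=2-\deg V_i\ge0$. Then
$L_{\max}(\Omega'/V_i)\le1+\eta_i+O(1/p)$. By Lemma \ref{red}(ii) and
\eqref{step1},
\begin{equation}\label{gen}
\gamma(G_i)\le i+\eta_0+\dots+\eta_{i-1}+O(1/p).
\end{equation}
Let $\alpha=\max(L_{\max}(V_i)-1,0)=O(1/p)$. The strong slopes of $V_i$ are
$1+\alpha-\eta'$ and $1-\alpha-\eta''$, with $\eta',\eta''\ge0$ and
$\eta'+\eta''=\eta_i$. On any staircase $\sum_A(a_1-a_2)\le p\nu_A$. On a large
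one, $\sum_Aa_1$ and $\sum_Aa_2$ both exceed $p^3/4$. Hence
\begin{equation}\label{layer}
c(Q^i)\le\sum_\ell(\gamma(G_i)+\ell-i)\rk Q^i_\ell-\tfrac14p^3\eta_i+O(p).
\end{equation}
Sum over $i$. The terms $-\frac14p^3\eta_i$ absorb the contribution of the
$\eta_i$ in \eqref{gen}. By \eqref{planar},
\begin{equation}\label{tight}
0\le\ex(M)\le p^2\sum_{A\text{ large}}(i_A-1)-\frac p2\sum_A\nu_A+O(p).
\end{equation}

\smallskip\noindent\emph{Step 2: the module is cyclic.}
The first sum in \eqref{tight} is an integer at most $m(m-3)/2$, with equality
only if $t=m$. Let $\nu$ be the total size of the staircases which are not
large. If $m\le3$, then \eqref{tight} forces $t=m=3$ and $\nu=O(1)$. If $m=4$,
then $s\le n$ gives
$$\sum\nu_A=4p^2-s+2\nu\ge4p-6+2\nu,$$
and \eqref{tight} again forces $t=m$ and $\nu=O(1)$. In both cases
$r_\ell\le\sum_{i<m}(\ell-i+1)$ for some $\ell\in[4,j]$.

In each $N^i$ choose an element of degree $i$ which is not $R$-torsion modulo
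$N^{i+1}$. These elements span a free submodule $P=\bigoplus_{i<m}R(-i)$ of
$N''$. The quotient $N''/P$ is killed by a nonzero form $f\in R$, and any
linear form of $R$ not dividing $f$ is injective on it. We have just seen that
$N''/P$ vanishes in some degree $\ell\ge4$. So it vanishes in all degrees
$\le4$. By Lemma \ref{low} and \eqref{lower}, we conclude that $r_0=1$,
$r_1=3$, and $\rk G_i=1$ for all $i<m$. In particular $\rk\Omega'=3$.

\smallskip\noindent\emph{Step 3: the exact estimate.}
Put $\eta=3-\deg\Omega'\ge0$. The sheaves $G_i$ and $\Omega'/V_i$ now have
rank one. So \eqref{gen} improves to
$$c(G_0)\le b,\qquad c(G_{i+1})=c(G_i)+1+\eta_i-\eta\quad(i+1<m).$$
Also \eqref{layer} holds without its error term. Indeed, if $V_i$ is not
semistable, its strong slopes are its Harder--Narasimhan slopes, so
$\alpha=0$. If $V_i$ is semistable, Lemma \ref{two} gives
$\gamma(Q^i_\ell)\le c(G_i)+(\ell-i)(1-\eta_i/2)$, and
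$\sum_\ell(\ell-i)\rk Q^i_\ell\ge p^3/2$.

Since $r_0=1$, the module $M$ has a single standard staircase, so
$\sum(\ell-p)r_\ell\le\varepsilon(s)$. Summing over $i$ once more, and using
$\rk M^1\ge p^2$, we obtain
\begin{equation}\label{final}
0\le\ex(M)\le bs+\varepsilon(s)-\eta p^2.
\end{equation}
By Lemma \ref{digits}, $\varepsilon(s)\le9$. Hence $\eta\le9/p^2$, and
$L_{\min}(\Omega')\ge1-\eta-\delta(3)>0$. Lemma \ref{red}(iii) now gives
$s\le n-3\le4p^2-4p+3$, so that $\varepsilon(s)\le0$. Then \eqref{final} forces
$b=\varepsilon(s)=\eta=0$. Therefore $n\ge s+3\ge3p^2+3$, and the subsheaf
$\Omega'$ of slope $1$ shows that $\Omega$ is not stable.
\end{proof}

\section{Proof of the sharpness}

Theorem \ref{sharp} comes from the following construction. The
\emph{mean degree} of a staircase is the average of $|a|$ over it.

\begin{lem}\label{ex}
Let $A\subset\{0,\dots,p-1\}^d$ be a staircase of mean degree $\bar a>p$ which
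contains no staircase of larger mean degree. Let $h,e\ge1$ satisfy
$h(p^e-1)(\bar a-p)>dp$. Then there is a polarized smooth projective variety
$X$ of dimension $n=d+h\,\#A$ such that $\Omega^1_X$ is stable of positive
slope and $F^e_*\sO_X$ is not semistable.
\end{lem}

\begin{proof}
\emph{Step 1: a normal model.}
Put $\tau=2n$. Let $\kappa$ be a large multiple of $p\,\#A$, and put
$L=1+\tau\kappa(\bar a-p)$. Give $\mathbb A^n$ coordinates $t_1,\dots,t_d$ of
degree $1$ and $x_{a,i}$ ($a\in A$, $1\le i\le h$) of degree $L$. Compactify
it to $\mathbb P=\mathbb P(1^{d+1},L^{n-d})$, with divisor $D$ at infinity.

Let $\Sigma\subset k$ be a set of $q$ elements, with $q$ to be chosen. For
$z\in\Sigma^n$ put $\zeta=t(z)^{1/p}\in k^d$. At $z$ we use the coordinates
$t_l-t_l(z)$ and
$$y_{a,i}=\sum_{a'\le a}\binom a{a'}(-\zeta)^{a-a'}\bigl(x_{a',i}-x_{a',i}(z)\bigr).$$
Give them the weights $p\kappa+1$ and $\kappa|a|+1$ respectively. All weights
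are congruent to $1$ modulo $p$. Let $\omega$ be their product and $v_z$ the
weighted order at $z$. Let $\bar X\to\mathbb P$ be the weighted blow-up of all
$z\in\Sigma^n$, with exceptional divisors $E_z$, and put $E=\sum E_z$.

Let $g(T)=\prod_{c\in\Sigma}(T-c)$. The ideal
$\{f:v_z(f)\ge\omega\text{ for all }z\}$ generates $\sO(-\omega E)$ over
$\mathbb A^n$. It contains the $n$ polynomials $g(t_l)^{L\omega}$ and
$g(x_{a,i})^\omega$. These have degree $Lq\omega$ and no common zero on $D$.
Division by them shows that the ideal is generated in degrees at most
$nLq\omega$. So $nLqD-E$ is semiample, and $\bar H=D-E/(qu)$ is ample for
$u>nL$.

Take $u$ to be a large multiple of $L$, and put $q=\tau\omega u^{n-1}/L^{n-d}$.
We have $D\cdot\bar H^{n-1}=L^{d-n}$ and
$E_z\cdot\bar H^{n-1}=(qu)^{1-n}/\omega$. After rescaling degrees,
$$\deg D=1,\qquad\deg E_z=\tau/q^n.$$
By the choice of $L$, we may put
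$\mu_0=\tau(p\kappa+1)-1=\tau(\kappa\bar a+1)-L$. The divisor of the form
$\bigwedge dt_l\wedge\bigwedge dx_{a,i}$ gives
\begin{equation}\label{can}
\deg K_{\bar X}=n\mu_0-\tau-1>0.
\end{equation}

\smallskip\noindent\emph{Step 2: stability.}
Here $C$ denotes constants which may depend on $\kappa$, but not on $u$ or on
the subsheaf considered. Let $\sG$ be a saturated subsheaf of rank $\rho$,
$0<\rho<n$, of the reflexive cotangent sheaf of $\bar X$. Represent $\det\sG$
by a polynomial $\rho$-form $\sigma$ with coprime coefficients. Then
$$\deg\sG=\ord_D\sigma+\tau q^{-n}\sum_z\ord_{E_z}\sigma.$$
Let $\rho_1$ be the rank of $\sG\cap\langle dt_l\rangle$. Let $\sG_2$, of rank
$\rho_2=\rho-\rho_1$, be the generic projection of $\sG$ to
$\langle dx_{a,i}\rangle$. The component of $\sigma$ of type $(\rho_1,\rho_2)$
is nonzero. Let $b$ be the largest weighted degree of its coefficients. Then
$\ord_D\sigma\le-\rho_1-L\rho_2-b$.

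Adjoin $\theta_l=t_l^{1/p}$ to $K=k(t,x)$, and put
$$\xi_{a,i}=\sum_{a'\le a}\binom a{a'}(-\theta)^{a-a'}dx_{a',i}.$$
The derivation $\partial/\partial\theta_l$, acting on coefficients, preserves
$\sG_2\otimes K(\theta)$. It sends $\xi_{a,i}$ to $-a_l\xi_{a-e_l,i}$, where
$e_l$ is the $l$-th unit vector. Order the indices $(a,i)$ by $|a|$ and then
lexicographically. As in the classical argument for Wronskians, if an element
has lowest index $(a,i)$ with $a_l>0$, its derivative has lowest index
$(a-e_l,i)$. So the set $J$ of lowest indices of elements of
$\sG_2\otimes K(\theta)$ is a disjoint union of staircases contained in $A$.
In particular $\sum_J|a|\le\rho_2\bar a$.

For some $I$ with $\#I=\rho_1$, the coefficient $f\in k[\theta,x]$ of
$dt_I\wedge\xi_J$ in $\sigma$ is nonzero. The polynomial $f^p\in k[t,x]$ has
degree at most $pb+C$. We claim that, if $f(z)\ne0$, then
\begin{equation}\label{good}
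\ord_{E_z}\sigma\le\rho_1(p\kappa+1)+\rho_2(\kappa\bar a+1)-1.
\end{equation}
Indeed, $f(z)$ is the coefficient of $dt_I\wedge dy_J$ in $\sigma(z)$. Give
each differential the weight of its coordinate, and let $w$ be the weight of
$dt_I\wedge dy_J$. The order of $\sigma$ as a logarithmic form along $E_z$ is
$v_z(\sigma)\le w$. This proves the claim unless $v_z(\sigma)=w$. In that
case, the residue of the leading term is given by the contraction of the
initial form of $\sigma$ with the weighted Euler field. This contraction has
nonzero linear part, because all weights are $1$ in $k$. So
$\ord_{E_z}\sigma=w-1$, and the claim holds.

At every $z$ we have $\ord_{E_z}\sigma\le C(1+\operatorname{mult}_zf_1)$,
where $f_1$ is a nonzero coefficient of $\sigma$ of degree at most $b$. The
Schwartz--Zippel lemma with multiplicities \cite{DKSS} says that
$\sum_{z\in\Sigma^n}\operatorname{mult}_z\varphi\le q^{n-1}\deg\varphi$ for
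every polynomial $\varphi\ne0$. Apply it to $f^p$ and $f_1$. Together with
\eqref{good}, this gives
$$\deg\sG\le\rho\mu_0-\tau-b+C(b+1)/q\le\rho\mu_0-\tau+1$$
for $u$ large. As $\tau=2n$, we conclude from \eqref{can} that
\begin{equation}\label{margin}
\mu(\sG)\le\mu_0-\frac{\tau-1}{n-1}<\mu_0-\frac{\tau+1}n=\frac{\deg K_{\bar X}}n.
\end{equation}

\smallskip\noindent\emph{Step 3: a differential operator of negative degree.}
Put $j=h(p^e-1)$. For $\varphi\in K$, substitute $x_{a,i}+s_i\theta^a$ for
$x_{a,i}$ and take the coefficient of $(s_1\cdots s_h)^{p^e-1}$. Then take the
coefficient of $1$ in the $K$-basis $\theta^a$, $0\le a_l<p$, of $K(\theta)$.
This defines a $K^{p^e}$-linear map $\Theta:K\to K$ which preserves $k[t,x]$.
It is nonzero, since it sends $\prod_ix_{0,i}^{p^e-1}$ to $1$.

On polynomials, $\Theta$ lowers the weighted degree by at least $j(L-d)$. At
$z$, the substitution sends $y_{a,i}$ to $y_{a,i}+s_i(\theta-\zeta)^a$, and
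$\theta_l-\zeta_l$ has weight $\kappa+1/p$. So taking the first coefficient
lowers $v_z$ by at most $j$. Taking the second lowers it by at most
$d(p\kappa+1)$. By $K^{p^e}$-linearity these estimates extend to $K$. Hence,
in codimension one, $\Theta$ is a nonzero map
$F^e_*\sO\to F^e_*\sO\otimes\sO(\Delta)$, where
$$\Delta=\Bigl\lceil\frac{j+d(p\kappa+1)}{p^e}\Bigr\rceil E
-\Bigl\lfloor\frac{j(L-d)}{p^e}\Bigr\rfloor D.$$
Up to a term bounded independently of $\kappa$ and $u$, we have
$p^e\deg\Delta=\tau\kappa\bigl(dp-j(\bar a-p)\bigr)$. So $\deg\Delta<0$ for
$\kappa$ large.

\smallskip\noindent\emph{Step 4: a smooth model.}
The singularities of $\bar X$ lie in the disjoint divisors $D$ and $E_z$. A
Zariski neighbourhood of each of these is open in a toric variety. Toric
resolution therefore gives a projective resolution $\pi:X\to\bar X$. Adding
exceptional components to the strict transform of $\Delta$, we get a divisor
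$\Delta'$ with $\Delta'\cdot(\pi^*\bar H)^{n-1}<0$ and a nonzero map
$F^e_*\sO_X\to F^e_*\sO_X\otimes\sO(\Delta')$.

Let $H$ be a multiple of $\pi^*\bar H+\epsilon H_1$, with $H_1$ ample and
$\epsilon>0$ small and rational. The degrees of subsheaves of $\Omega^1_X$
against each product $(\pi^*\bar H)^iH_1^{n-1-i}$ are bounded above. So the
uniform gap in \eqref{margin} shows that $\Omega^1_X$ is $H$-stable for small
$\epsilon$. Its slope remains positive, and the degree of $\Delta'$ remains
negative. Hence $F^e_*\sO_X$ is not semistable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Put $s=4p^2-4p+4$ and $d=n-s\ge3$. The staircase $D_s$ uses three
coordinates, so we may view it in $\{0,\dots,p-1\}^d$. By Lemma \ref{digits}
its mean degree exceeds $p$, while every smaller staircase has mean degree at
most $p$. Apply Lemma \ref{ex} with $h=1$ and $e$ large. The sequence
$\sO_X,F_*\sO_X,\dots,F^e_*\sO_X$ starts with a stable bundle and ends with one
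that is not semistable. So $F_*$ preserves neither property.

(ii) The cube $\{0,\dots,p-1\}^5$ has mean degree $5(p-1)/2>p$, and contains no
staircase of larger mean degree. Apply Lemma \ref{ex} with $e=1$ and $h$ large.
\end{proof}

\begin{rmk}
For $p\ge11$, taking $A=\{0,\dots,p-1\}^2\times\{0,\dots,9\}$ and $h=e=1$
gives an example for Theorem \ref{sharp}{\rm(ii)} of dimension $10p^2+3$.
\end{rmk}

\begin{rmk}
We have not computed $p_0$, and the exact range for $p<p_0$ is not determined
here. For $p\ge p_0$ and $3p^2+3\le n\le4p^2-4p+6$, we do not know whether
$F_*$ preserves stability when $\Omega^1_X$ is strictly semistable. Our
counterexamples are rational varieties, so they leave open whether the range
is larger when $K_X$ is ample.
\end{rmk}

\end{document}
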